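\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\osc{\operatorname{osc}}
\newcommand\cS{\mathcal S}
\newcommand\cQ{\mathcal Q}
\newcommand\cX{\mathcal X}
\newcommand\cA{\mathcal A}
\newcommand\cR{\mathcal R}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\D{\mathbb D}
\newcommand\E{\mathbb E}
\newcommand\ff{\mathfrak f}
\newcommand\wt{\widetilde}
\newcommand\cor[2]{\langle\sigma_{#1}\sigma_{#2}\rangle}

\begin{document}

\title[Spin correlations on doubly-periodic graphs]{A direct proof of the universality of Ising spin correlations on critical doubly-periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

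\begin{abstract}
We give a direct proof of Mahfouf's theorem that the spin correlations of a critical doubly-periodic Ising model converge to the same conformally covariant limit as on the square lattice. The argument combines a maximum principle with the H\"older dependence of a spinor observable on its branch point. It requires no convergence of interfaces or loop ensembles, no crossing estimate in rough domains and no incipient infinite cluster. The square-lattice theorem is not used either.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General context}
Let $G$ be a planar graph with couplings $J_e>0$. The Ising model on the set $G^\circ$ of its faces gives to $\sigma\in\{\pm1\}^{G^\circ}$ a weight proportional to
\[
\prod_{e\text{ separating opposite spins}}x(e),\qquad x(e):=\exp[-2\beta J_e].
\]
Building on Smirnov's fermionic observables \cite{Smi,ChSmi}, Chelkak, Hongler and Izyurov \cite{CHI} proved that the critical spin correlations on $\mathbb Z^2$ have a conformally covariant limit. Chelkak, Izyurov and Mahfouf \cite{CIM} extended this to isoradial graphs. Both proofs compute the effect of moving a spin by one lattice step, and both rely on explicit full-plane spinors whose asymptotics are known precisely.

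Such spinors are not available on a general doubly-periodic graph, and Mahfouf \cite{Mah} treated this case by a probabilistic route. He computes the half-plane one-arm exponent and runs the renormalisation of \cite{DMT} to get crossing estimates in rough domains. This gives convergence to CLE$(16/3)$ through \cite{KS}. He then passes from loops to points with incipient infinite clusters, and identifies the limit using \cite{CHI}. The crossing estimates have since been generalised by Chelkak and Wei \cite{CW}, and a passage from CLE to spin correlations appears also in Camia and Feng \cite{CF}. Here we show that all these steps can be bypassed.

\subsection{The critical model on a doubly-periodic graph}
From now on $(G,x)$ is doubly periodic and critical in the sense of \cite{Li,CD}. Write $G^\bullet$ for its set of vertices. An $s$-embedding $\cS$ draws $G^\bullet\cup G^\circ$ in $\C$ so that the edges of $G$ correspond to tangential quadrilaterals tiling the plane. It comes with a real function $\cQ$, the origami map (see Section~\ref{sub:shol}). We take three results from Chelkak's foundational paper \cite{Che}, all of which are also used in \cite{Mah}. Two are stated here, and the third is the interior regularity estimate of Theorem~\ref{thm:reg}.

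\begin{theo}[{\cite[Lemma 2.3]{Che}}]\label{thm:emb}
The graph $(G,x)$ has a proper, non-degenerate, doubly-periodic $s$-embedding $\cS$ whose origami map is periodic.
\end{theo}

We fix $\cS$ and set $\cS^\delta:=\delta\cS$. All constants may depend on $\cS$.

\begin{theo}[{\cite[Corollary 1.4]{Che}}]\label{thm:RSW}
There are $p_0,L_0>0$ such that, for $\ell\ge L_0\delta$, the free FK-Ising measure on $\cS^\delta$ in any translate of $[-3\ell,3\ell]^2\setminus(-\ell,\ell)^2$ has an open circuit around the hole with probability at least $p_0$.
\end{theo}

\subsection{Main result}
Two faces have the same \emph{type} if they differ by a period. For a finite union of faces $D$, let $E_D(u,u'):=\E^{(\mathrm w)}_D[\sigma_u\sigma_{u'}]$, where the wired condition forces all spins outside $D$ to be equal. We say that $\Omega^\delta\subset\cS^\delta$ \emph{approximates} a bounded Jordan domain $\Omega$ if, as $\delta\to0$, it eventually contains each compact subset of $\Omega$ and eventually lies in each neighbourhood of $\overline\Omega$. This covers the Hausdorff approximations of smooth domains considered in \cite{Mah}. The function $\cor ab_\Omega$ below is the square-lattice limit, written out in \eqref{eq:cor}.

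\begin{theo}\label{thm:main}
There are a function $\rho(\delta)=\delta^{1/8+o(1)}$ and constants $C_\ff>0$ indexed by the types, depending only on $\cS$, with the following property. If $\Omega^\delta$ approximates $\Omega$, and faces $a^\delta,b^\delta$ of types $\ff,\ff'$ tend to distinct points $a,b\in\Omega$, then
\[
\rho(\delta)^{-2}E_{\Omega^\delta}(a^\delta,b^\delta)\ \underset{\delta\to0}{\longrightarrow}\ C_\ff C_{\ff'}\cor ab_\Omega .
\]
In particular, for four faces of the same type tending to distinct points of $\Omega$,
\[
\frac{E_{\Omega^\delta}(a^\delta,b^\delta)}{E_{\Omega^\delta}(c^\delta,d^\delta)}\ \underset{\delta\to0}{\longrightarrow}\ \frac{\cor ab_\Omega}{\cor cd_\Omega}.
\]
Both limits are uniform as long as the points keep a fixed distance from each other and from $\partial\Omega$.
\end{theo}

This is the main theorem of \cite{Mah}. The exponent of $\rho$ is printed there as $-1/8$, but with the prefactor $\rho^{-2}$ it must be $+1/8$. As in \cite{Mah}, we do not decide whether $\delta^{-1/8}\rho(\delta)$ converges.

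\subsection{Novelties and strategy}
Let $R(u)$ be the ratio of two correlations which share the spin $\sigma_u$ and differ only far from $u$. A discrete Cauchy formula expresses $R(u')/R(u)$, for adjacent faces, exactly through contour integrals of spinor observables at a macroscopic distance. We never expand this expression to order $\delta$. Instead we observe that, summed along a path, its logarithm is a Riemann sum for a \emph{Young integral}. It is therefore enough that the observables depend on their branch point in a H\"older way, with an exponent larger than $1/2$. The exponent $3/4$ follows from compactness. Once the ratios $R$ are understood, only a local normalisation remains, and periodicity fixes it.

The convergence of the observables comes from one comparison principle. We show that it remains valid \emph{across} a wired boundary when the primitive of the square is extended by zero. This yields both boundary conditions in the limit, for an arbitrary lattice boundary. The only test functions needed are affine, and they exist by a dimension count.

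Several ingredients are borrowed. The observables, the coefficient $\cA$ and the normalisation by merging points come from \cite{CHI}, and the Cauchy formula comes from \cite{CIM}. The interior comparison principle is \cite[Proposition 2.11]{Che}. Its use for boundary values follows \cite[Chapter 6]{MahPhD} and \cite{Mah}, and the extension by zero is close in spirit to the boundary modification in \cite{ChSmi}. We also use the touching argument of Barles and Souganidis \cite{BS}, blow-up arguments familiar from homogenisation \cite{AL}, and the dyadic estimate behind Young integration \cite{You,Gub}. These arguments are all written out below.

\section{Notation and a short introduction to fermions}

\subsection{Kadanoff--Ceva formalism}\label{sub:KC}
The facts recalled here and in Section~\ref{sub:shol} can be found in \cite[Section 2]{Che} and \cite{CCK}. We identify black vertices $v\in G^\bullet$ and white vertices $u\in G^\circ$ with their positions. An edge $e$ of $G$ corresponds to a quad $z$, which we place at the centre of its inscribed circle, and $\theta_z:=2\arctan x(e)\in(0,\pi/2)$. A side $c=(uv)$ of a quad is a \emph{corner}. Two corners are neighbours if they are consecutive sides of a quad. The faces of the resulting graph are the quads and the vertices of both colours.

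Given some \emph{marked} vertices, consider the double cover of the corner graph which branches around all its faces except the marked vertices. A \emph{fermion} is a real function $X$ on this cover, or on a part of it, such that
\begin{equation}\label{eq:prop}
X(c)=X(c')\cos\theta_z+X(c'')\sin\theta_z .
\end{equation}
Here $c'$ and $c''$ are the neighbours of $c$ in $z$ sharing respectively its black and its white endpoint. Equivalently, going once around $z$ and starting with two corners at a black vertex, one reads values of the form
\begin{equation}\label{eq:cos}
y\cos\alpha,\quad y\cos(\alpha-\theta_z),\quad y\sin\alpha,\quad y\sin(\alpha-\theta_z),\quad -y\cos\alpha .
\end{equation}
After a turn around an unmarked vertex, $X$ comes back with the opposite sign. Call a vertex \emph{singular} if $X$ keeps a constant non-zero sign around it. A singular vertex is necessarily marked. A marked vertex is not singular if $X$ vanishes at one of its corners.

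For a smooth domain $\Omega$, call an approximation \emph{regular} if $\Omega^\delta\subset\Omega$ and $\Omega^\delta$ is bounded by a simple cycle of $G$. Until Step 3 of Section~\ref{sub:proof}, all domains are smooth and all approximations are regular. Merging the faces outside the cycle into one outer face gives a graph on the sphere. A fermion \emph{in $\Omega^\delta$} is a fermion on that graph. Its quads, called \emph{inner}, are the lattice quads with at least one white vertex inside the cycle. For a black vertex $v$ and a white vertex $u$, the spin-disorder correlator
\begin{equation}\label{eq:obs}
c\ \longmapsto\ \E^{(\mathrm w)}_{\Omega^\delta}[\mu_{v(c)}\sigma_{u(c)}\,\mu_v\sigma_u]
\end{equation}
is a fermion in $\Omega^\delta$ marked at $v$ and $u$. Since $\mu_v^2=1$, its value at a corner $(u'v)$ is $\pm E_{\Omega^\delta}(u',u)$.

\subsection{S-holomorphic functions and their primitives}\label{sub:shol}
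The embedding is built from a complex solution $\cX$ of \eqref{eq:prop} without marked vertices. For $c=(uv)$,
\[
v-u=\cX(c)^2,\qquad \cQ(v)-\cQ(u)=|v-u| .
\]
On $\cS^\delta$ we have $\cQ=O(\delta)$. A fermion determines a function $F$ on quads by
\[
X(c)=\Re[\cX(c)F(z)]\quad\text{for the four corners $c$ of $z$}.
\]
This differs from the convention of \cite{Che} by a constant phase. The function $F$ is two-valued and changes sign around each marked vertex. For consecutive corners of $z$ one has $\delta|F(z)|^2\asymp X(c)^2+X(c')^2$. Fermions without marked vertices correspond to \emph{$s$-holomorphic} functions, those for which $\Re[\cX(c)(F(z)-F(z'))]=0$ whenever $z$ and $z'$ share the side $c$.

The \emph{primitive} $H=H_X$ is defined on vertices and quads, up to a constant, by
\begin{equation}\label{eq:H}
\begin{gathered}
H(v)-H(u)=X(c)^2\quad\text{for }c=(uv),\\
H(v)-H(z)=X(c)X(c')\cos\theta_z,\qquad H(u)-H(z)=-X(c)X(c')\sin\theta_z .
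\end{gathered}
\end{equation}
In the second line, $c,c'$ are the two neighbouring corners of $z$ at the vertex concerned. If $z$ has vertices $v,v',u,u'$, then \eqref{eq:cos} gives
\begin{equation}\label{eq:mean}
\begin{aligned}
H(v)+H(v')-2H(z)&=y^2\cos^2\theta_z,\\
H(u)+H(u')-2H(z)&=-y^2\sin^2\theta_z .
\end{aligned}
\end{equation}
So $H(z)$ is an average of the four vertex values, with positive weights that do not depend on $X$. For a fermion in $\Omega^\delta$ we set $H=0$ on the outer face and \emph{extend $H$ by zero to every lattice vertex outside the cycle}. Then \eqref{eq:H} holds on each inner quad, and $H\ge0$ on the cycle.

\begin{theo}[{\cite[Section 2.6]{Che}, \cite[Section 6]{CLR}}]\label{thm:reg}
There are $C,\beta_0>0$ such that, if $F$ is $s$-holomorphic on $\cS^\delta$ in $B(p,r)$ with $r\ge C\delta$, then for $z,z'\in B(p,r/2)$,
\[
|F(z)|^2\le \frac Cr\osc_{B(p,r)}H,\qquad |F(z)-F(z')|\le C\Big(\frac{|z-z'|+\delta}r\Big)^{\beta_0}\max_{B(p,r)}|F| .
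\]
\end{theo}

The first bound is \cite[Theorem 2.18]{Che}. That theorem allows a second alternative, exponentially large in $r/\delta$, which is excluded here by the trivial bound $|F|^2\le C\delta^{-1}\osc H$.

For two fermions $X,\wt X$, let $\int X\wt X$ be the sum of $\pm X(c)\wt X(c)$ along a path of corners, with the sign $+$ for steps from white to black. By polarising \eqref{eq:H}, this sum vanishes around each quad.

\begin{lemma}\label{lem:limit}
Suppose that, as $\delta\to0$, the primitives $H^\delta$ are locally bounded in an open set without marked vertices. Along a subsequence, $F^\delta\to f$ and $H^\delta\to h$ locally uniformly, where $f$ is holomorphic (possibly two-valued), $h$ is harmonic and $f^2=4\partial h$. For two such sequences, $\int X\wt X\to\frac12\Re\int f\wt f\,dz$ along converging paths of bounded length.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:reg} gives precompactness. A step from $p$ to $p'$ contributes
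\[
\tfrac12\Re[F\wt F\,(p'-p)]+\tfrac12\Re[\overline F\wt F]\,(\cQ(p')-\cQ(p)).
\]
The sum of the second terms tends to zero: approximate $\Re[\overline F\wt F]$ by a step function along the path and use $\cQ=O(\delta)$. This proves the last claim. Taking constants for $\wt F$ shows that $f$ is holomorphic, by Morera's theorem. Taking $\wt F=F$ gives $h=\frac12\Re\int f^2dz$.
\end{proof}

\begin{lemma}\label{lem:affine}
For all $\alpha,\alpha'\in\C$ there is an $s$-holomorphic function on $\cS^\delta$ equal to $\alpha+\alpha'z+O(\delta)$.
\end{lemma}

\begin{proof}
Take $\delta=1$. A period contains $n$ quads and $2n$ corners. The functions $\ell(z)+P(z)$, with $\ell:\C\to\C$ real-linear and $P$ periodic, form a real space of dimension $2n+4$. On this space $s$-holomorphicity amounts to $2n$ linear conditions, so the solutions have dimension at least $4$. A solution with $\ell=0$ is bounded, hence constant by the H\"older estimate with $r\to\infty$. The linear parts of solutions therefore span a space of dimension at least $2$. They are holomorphic, by rescaling and Lemma~\ref{lem:limit}. So every $\ell(z)=\alpha'z$ occurs. Now rescale and add a constant.
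\end{proof}

\begin{lemma}[Cauchy formula, {\cite{CIM}}]\label{lem:Cauchy}
Let $c=(uv)$ lie inside a simple closed path $\gamma$. If $X$ and $Y$ are fermions inside $\gamma$, marked only at $v$ and only at $u$ respectively, then $\oint_\gamma XY=\pm2X(c)Y(c)$.
\end{lemma}

\begin{proof}
A closed chain of quads which does not cross $c$ cannot separate $u$ from $v$. So the sign of the product $XY$ can be chosen consistently across all corners except $c$, where it flips. Add the vanishing sums around all quads inside $\gamma$. Every interior corner cancels, except $c$, which is counted twice.
\end{proof}

\subsection{Two properties of the wired model}
By Griffiths' inequality, $E_D(u,u')$ decreases when $D$ grows. The next lemma is our only use of the FK model, for which we refer to \cite{Gri}.

\begin{lemma}\label{lem:mix}
There are $C,c>0$ such that, if $D_1$ and $D_2$ contain $B(p,r)$ and $u,u'\in B(p,\eta)$ with $\delta\le\eta\le r$, then $E_{D_1}(u,u')\ge(1-C(\eta/r)^c)\,E_{D_2}(u,u')$.
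\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:RSW} in disjoint concentric annuli, using the domain Markov property and monotonicity in boundary conditions. With probability at least $1-C(\eta/r)^c$, the FK model in $D_1$ has an open circuit in $B(p,r)$ surrounding $B(p,\eta)$. Given the outermost one, the model inside it is wired, in a domain contained in $D_2$. So $u$ and $u'$ are connected with conditional probability at least $E_{D_2}(u,u')$.
\end{proof}

\subsection{Continuous correlation functions}
With $\varrho:=|b-a|/|b-\bar a|$ and $\varphi:\Omega\to\mathbb H$ conformal, set
\begin{equation}\label{eq:cor}
\cor ab_{\mathbb H}:=\frac{(\varrho^{1/2}+\varrho^{-1/2})^{1/2}}{(4\Im a\Im b)^{1/8}},\qquad
\cor ab_\Omega:=|\varphi'(a)\varphi'(b)|^{1/8}\cor{\varphi(a)}{\varphi(b)}_{\mathbb H}.
\end{equation}
Note that $\cor ab_\Omega\sim|a-b|^{-1/4}$ as $b\to a$. Choose $\varphi$ with $\varphi(a)=i$ and $\varphi(b)=it$, $t>1$. Define a two-valued function $f_{a,b}$ by
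\begin{equation}\label{eq:f}
f_{a,b}^2:=\frac{-i\varphi'}{(\varphi^2+1)(\varphi^2+t^2)} .
\end{equation}
This square has no zeros in $\Omega$. Its poles at $a$ and $b$ are simple, with negative and positive residue respectively. Near $a$,
\[
f_{a,b}(z)=\mathrm{const}\cdot(z-a)^{-1/2}\big(1+2\cA(z-a)+\dots\big),
\]
where
\[
\cA=\cA_\Omega(a,b)=\Big(\frac i8-\frac i{2(t^2-1)}\Big)\varphi'(a)+\frac{\varphi''(a)}{8\varphi'(a)} .
\]
At $(a,b)=(i,it)$, the function $\log\cor ab_{\mathbb H}$ has derivative $0$ in $\Re a$ and $\frac1{2(t^2-1)}-\frac18$ in $\Im a$. Together with the covariance rule in \eqref{eq:cor}, this gives
\begin{equation}\label{eq:A}
d_a\log\cor ab_\Omega=\Re[\cA_\Omega(a,b)\,da].
\end{equation}

\section{Comparison principle and convergence of the observables}

\subsection{The comparison principle and its consequences}
For a finite set $V$ of lattice vertices, let $\partial V$ consist of the other vertices of the lattice quads touching $V$.

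\begin{lemma}\label{lem:comp}
Let $X$ be a fermion defined around $V$, on the lattice or in $\Omega^\delta$. Let $\wt X$ be a fermion on the whole lattice without marked vertices, and let $K:=H_X-H_{\wt X}$.
\begin{enumerate}
\item[(i)] If no black vertex of $V$ is singular for $X$, then $\max_VK\le\max_{\partial V}K$.
\item[(ii)] If no white vertex of $V$ is singular for $X$, and $V$ is strictly inside the boundary cycle (if there is one), then $\min_VK\ge\min_{\partial V}K$.
\end{enumerate}
\end{lemma}

In (i), the set $V$ may cross the boundary cycle.

\begin{proof}
By adding a small generic constant to $\wt F$ and using continuity, we may assume that $\wt X(c)\notin\{0,\pm X(c)\}$ at all corners involved. Suppose that the maximum of $K$ over $V\cup\partial V$ is attained at $p\in V$. By \eqref{eq:mean}, $K(p)\ge K(z)$ for each inner quad $z$ at $p$. (On the lattice, all quads count as inner.)

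\emph{Case 1: $p$ is black, inside or on the cycle.} By \eqref{eq:H}, $|X|>|\wt X|$ at the corners of the inner quads at $p$. Also $X(c)X(c')\ge\wt X(c)\wt X(c')$ for consecutive such corners. Hence all products $X(c)X(c')$ are positive, and $p$ is singular, which is excluded.

\emph{Case 2: $p$ is black and outside.} Then $H_X$ vanishes at $p$ and at its white neighbours. So $K$ is larger at these neighbours, by $\wt X(c)^2>0$.

\emph{Case 3: $p$ is white.} Since $\wt X$ changes sign around $p$, some quad $z$ has $\wt X(c)\wt X(c')<0$ for its two corners at $p$. If $z$ is inner, maximality gives $|\wt X|>|X|$ at $c$ and $c'$. Then
\[
K(p)-K(z)=\big(\wt X(c)\wt X(c')-X(c)X(c')\big)\sin\theta_z<0,
\]
a contradiction. If $z$ is not inner, $H_X$ vanishes at $p$ and at the other white vertex $p'$ of $z$. Now $H_{\wt X}(p)>H_{\wt X}(z)$ by \eqref{eq:H}, so $H_{\wt X}(p')<H_{\wt X}(p)$ by \eqref{eq:mean}. Thus $K(p')>K(p)$, again a contradiction.

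This proves (i). In (ii) only inner quads occur, and the same argument applies with the colours exchanged and $K$ replaced by $-K$.
\end{proof}

\begin{lemma}\label{lem:touch}
Let $\phi$ be smooth in a disc $U$ centred at $p$, with $\nabla\phi(p)\ne0$. Let $X^\delta$ be fermions defined over $U$, on $\cS^\delta$ or in $\Omega^\delta$, and let $p^\delta\to p$ be vertices.
\begin{enumerate}
\item[(a)] If no black vertex of $U$ is singular and $p^\delta$ maximises $H^\delta-\phi$ over $U$, then $\Delta\phi(p)\ge0$.
\item[(b)] If no white vertex of $U$ is singular and $p^\delta$ minimises $H^\delta-\phi$ over $U$, then $\Delta\phi(p)\le0$, provided that either $U$ is strictly inside the boundary cycle (if there is one) or $\limsup H^\delta(p^\delta)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=\alpha+\alpha'(z-p)$, where $\alpha^2=4\partial\phi(p)\neq0$ and $\alpha\alpha'=2\partial^2\phi(p)$. Then $\psi:=\phi(p)+\frac12\Re\int_p^zf^2$ satisfies
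\[
\phi-\psi=\tfrac14\Delta\phi(p)\,|z-p|^2+o(|z-p|^2).
\]
By Lemmas~\ref{lem:limit} and~\ref{lem:affine}, $\psi$ is a locally uniform limit of primitives $\wt H^\delta$ of $s$-holomorphic functions. Put $K:=H^\delta-\wt H^\delta=(H^\delta-\phi)+(\phi-\psi)+o(1)$, and fix a small disc $B$ around $p$.

If $\Delta\phi(p)<0$ in (a), then for small $\delta$ the value $K(p^\delta)$ exceeds all values of $K$ near $\partial B$. This contradicts Lemma~\ref{lem:comp}(i).

If $\Delta\phi(p)>0$ in (b), then $K(p^\delta)$ is below all values of $K$ near $\partial B$. Under the second proviso it is also below the values at vertices of $B$ on or outside the cycle, because $H^\delta\ge0$ there and $\psi$ is almost constant on $B$. This contradicts Lemma~\ref{lem:comp}(ii), applied to the vertices of $B$ strictly inside the cycle.
\end{proof}

\begin{lemma}[Boundary conditions]\label{lem:bdry}
Let $X^\delta$ be fermions in $\Omega^\delta$ which, outside a fixed compact subset of $\Omega$, are defined, have no singular vertex and have uniformly bounded primitives. Then $|H^\delta|\le C\operatorname{dist}(\cdot,\partial\Omega)+o(1)$ uniformly near $\partial\Omega$. Any limit $h$ therefore vanishes on $\partial\Omega$. Moreover, its inward normal derivative satisfies $\partial_nh\ge0$.
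\end{lemma}

\begin{proof}
We may assume that $|H^\delta|\le1$. Let $d$ be the signed distance to $\partial\Omega$, positive inside. For large $M$, the collar $\{|d|\le\eta:=1/(4M)\}$ avoids the compact set. On this collar the functions $\phi_\pm:=\pm d-Md^2$ are smooth, with $\nabla\phi_\pm\ne0$ and $\Delta\phi_\pm<0$.

Put $\phi:=2\phi_+/\eta$. This function is non-negative on $\{0\le d\le\eta\}$ and equals $3/2$ on $\{d=\eta\}$. Suppose that, along a subsequence, the maximum of $H^\delta-\phi$ over $\{0\le d\le\eta\}$ is at least $\varepsilon>0$. We may assume that it is attained at points $p^\delta\to p$, and then $d(p)<\eta$. These points also maximise $H^\delta-\phi$ over a small disc around $p$, since $H^\delta-\phi=-\phi<\varepsilon$ on the part of that disc where $d<0$. This contradicts Lemma~\ref{lem:touch}(a). In the same way, a minimum of $H^\delta+\phi$ below $-\varepsilon$ contradicts Lemma~\ref{lem:touch}(b), because $H^\delta(p^\delta)\le-\varepsilon$. Hence $|H^\delta|\le\phi+o(1)$.

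Extend $h$ by zero. Then $H^\delta\to h$ uniformly on the collar, and $h$ is smooth up to $\partial\Omega$ from inside. If $\partial_nh(p)<0$, then for small $\varepsilon>0$ we have $h\le\varepsilon\phi_-$ near $p$, on both sides of $\partial\Omega$, with equality at $p$. So $H^\delta-\varepsilon\phi_--|z-p|^4$ attains its maximum over a fixed small disc at points tending to $p$. This contradicts Lemma~\ref{lem:touch}(a).
\end{proof}

\begin{lemma}[Liouville property]\label{lem:Liou}
Let $X$ be a fermion on the whole of $\cS$ with one marked vertex. If $H=O(|z|^{-1/4})$ at infinity, then $H\equiv0$.
\end{lemma}

\begin{proof}
Assume that the marked vertex is black. The other case is symmetric, with $H$ replaced by $-H$. Lemma~\ref{lem:comp}(ii) with $\wt X=0$ gives $H\ge0$.

Suppose that $H$ vanishes at some vertex, and hence at a white vertex $u$. By \eqref{eq:H}, all products $X(c)X(c')$ around $u$ are non-negative. As $u$ is not singular, $X$ vanishes at some corner $(uv)$, and $H(v)=0$. But if $H$ vanishes at a black vertex, then $X$ vanishes at all its corners, and so on all the quads around it. Thus $H$ vanishes at the neighbouring black vertices, and $H\equiv0$ by induction.

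It remains to exclude $H>0$. For $\lambda>0$, the function $H-\lambda|z|^{-1/8}$ is negative far away and tends to zero. So it has a negative minimum over $\{|z|\ge1\}$, at a vertex $p_\lambda$. Since $H(p_\lambda)<\lambda$, we have $|p_\lambda|\to\infty$ as $\lambda\to0$. Rescale the lattice by $\delta=1/|p_\lambda|$ and divide $H$ by $\lambda|p_\lambda|^{-1/8}$. The resulting functions $H^\delta-|z|^{-1/8}$ have minima on the unit circle. As $\Delta|z|^{-1/8}>0$, this contradicts Lemma~\ref{lem:touch}(b).
\end{proof}

We shall also use the following fact, which is seen by expanding in Fourier series on circles:
\begin{equation}\label{eq:gap}
\text{if $h$ is harmonic on $\C\setminus\{0\}$ and $|h|\le|z|^{-s}$ with $s\notin\mathbb Z$, then $h\equiv0$.}
\end{equation}

\subsection{Convergence of the observables}
Let $X_{v,u}$ be the correlator \eqref{eq:obs} multiplied by the positive constant for which
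\begin{equation}\label{eq:norm}
\max_p|H(p)|\,\ell(p)^{1/4}=1,\qquad \ell(p):=\delta+\min(|p-v|,|p-u|).
\end{equation}

\begin{prop}\label{prop:conv}
Let $v=v^\delta$ and $u=u^\delta$ tend to distinct points $a,b\in\Omega$. The functions $F$ associated with $X_{v,u}$ are precompact locally uniformly on $\Omega\setminus\{a,b\}$. Every subsequential limit is a non-zero real multiple of $f_{a,b}$.
\end{prop}

\begin{proof}
Precompactness follows from \eqref{eq:norm} and Lemma~\ref{lem:limit}. Let $(f,h)$ be a subsequential limit. We pass to further subsequences freely.

\textbf{Step 1: the limit is not zero.} Let $p^\delta$ attain the maximum in \eqref{eq:norm}. It stays away from $\partial\Omega$ by Lemma~\ref{lem:bdry}. Suppose that $\ell:=\ell(p^\delta)\to0$. Centre the picture at the nearer marked vertex, dilate it by $1/\ell$, and multiply $H$ by $\ell^{1/4}$. If $\ell/\delta\to\infty$, Lemma~\ref{lem:limit} gives a harmonic limit on $\C\setminus\{0\}$, bounded by $|z|^{-1/4}$ and non-zero at a point of the unit circle. This contradicts \eqref{eq:gap}. If $\ell/\delta$ is bounded, dilate by $1/\delta$ instead. By periodicity we may assume that the marked vertex is a fixed vertex of $\cS$. The values of $X$ are bounded, by \eqref{eq:H}, and a pointwise limit contradicts Lemma~\ref{lem:Liou}. So $p^\delta$ stays in a compact subset of $\Omega\setminus\{a,b\}$, and $h\not\equiv0$.

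\textbf{Step 2: identification.} Transport $h$ to $\mathbb H$ by the map $\varphi$ of \eqref{eq:f}. It vanishes on the boundary and grows at most like $\operatorname{dist}^{-1/4}$ at $i$ and $it$. Hence
\[
h=A\log\Big|\frac{z+i}{z-i}\Big|-B\log\Big|\frac{z+it}{z-it}\Big|,\qquad
2\partial h=-2i\,\frac{(A-Bt)z^2+t(At-B)}{(z^2+1)(z^2+t^2)}
\]
with $A,B$ real. By Lemma~\ref{lem:comp}(ii), $h$ is bounded below near $i$, so $A\ge0$. The condition $\partial_nh=-\Im[2\partial h]\ge0$ at large real $z$ gives $A\ge Bt$. Since $t>1$ and $h\not\equiv0$, it follows that $At-B>0$.

The function $f$ changes sign around $a$ and $b$ and nowhere else. So $\partial h$ has odd order at $i$ and $it$, and even order at every other point of $\mathbb H$. If $A>Bt$, the numerator has a simple zero in $\mathbb H$, which violates this parity rule wherever it lies. Thus $A=Bt>0$, and $f^2$ is a positive multiple of \eqref{eq:f}.
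\end{proof}

\subsection{H\"older dependence on the branch point}
Let $\gamma$ be a circle whose closed disc lies in $\Omega$, and let $B$ be a closed disc inside $\gamma$. Let $q^\delta$ be vertices of one colour tending to a point $q\in\Omega$ outside that disc. For $p\in B$ of the other colour, write $X_p$ for the observable marked at $p$ and $q^\delta$, normalised by \eqref{eq:norm}. Any two of them live on the same double cover away from $B$.

\begin{prop}\label{prop:Holder}
There is $C$ such that, for small $\delta$ and all distinct $p,p'\in B$, some combination $Y=\alpha X_p+\alpha'X_{p'}$ with $\max(|\alpha|,|\alpha'|)=1$ satisfies $|F_Y|\le C|p-p'|^{3/4}$ near $\gamma$.
\end{prop}

\begin{proof}
Choose real $\alpha,\alpha'$ so that $Y$ vanishes at one corner of $q^\delta$. Then $q^\delta$ is not singular. Let $r:=|p-p'|+L\delta\asymp|p-p'|$, with $L$ a large constant. Suppose that $r^{-3/4}\max_\gamma|F_Y|\to\infty$ along a sequence $\delta\to0$. Since $F_Y$ is bounded near $\gamma$, we have $r\to0$, and we may assume that $p\to a$.

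The fermion $Y$ is defined outside $B(p,r)$ and has no singular vertex there. Its primitive $H$ is single-valued, because the complement of a disc in the sphere is simply connected. Set
\[
N:=\max_{|x-p|\ge2r}|H(x)|\,|x-p|^{7/4}.
\]
Let $x^\delta$ attain this maximum, and put $s:=|x^\delta-p|$. By Theorem~\ref{thm:reg}, $|F_Y|^2\le CN$ near $\gamma$. So $N/r^{3/2}\to\infty$.

\textbf{Step 1: $s$ does not tend to zero.} Suppose that it does, along a subsequence. Join $x^\delta$ radially to a vertex $x'$ with $|x'-p|\ge2s$, by a path of length $O(s)$. On this path $|F_Y|^2\le Cs^{-5/4}$, by \eqref{eq:norm} and Theorem~\ref{thm:reg} applied to $X_p$ and $X_{p'}$. Since $|H(x')|\le2^{-7/4}|H(x^\delta)|$, we get
\[
Ns^{-7/4}=|H(x^\delta)|\le2|H(x^\delta)-H(x')|\le Cs^{-1/4}.
\]
Thus $N\le Cs^{3/2}$, which forces $s/r\to\infty$. Dilate the picture around $p$ by $1/s$ and multiply $H$ by $s^{7/4}/N$. In the limit we obtain a non-zero harmonic function on $\C\setminus\{0\}$ bounded by $|z|^{-7/4}$. This contradicts \eqref{eq:gap}.

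\textbf{Step 2: the macroscopic limit.} Along a subsequence, $H/N\to h$ on $\Omega\setminus\{a,q\}$, with $|h|\le|z-a|^{-7/4}$ and $h=0$ on $\partial\Omega$. The values $|H(x^\delta)|/N$ are bounded below. The points $x^\delta$ stay away from $a$ by Step 1, and from $\partial\Omega$ by Lemma~\ref{lem:bdry}. If they approach $q$, the two parts of Lemma~\ref{lem:comp} give an equally large value of $|H|$ near a fixed small circle around $q$. In all cases $h\not\equiv0$.

As $F_Y$ changes sign around $a$ and $q$, the function $\partial h$ has odd order at both points. At $a$ its pole has order at most $2$, hence at most $1$. At $q$ the function $h$ is bounded, hence harmonic. So $h$ is a non-zero multiple of the Green function of $\Omega$ with pole $a$. In a simply connected domain the Green function has no critical point, so $\partial h$ has order $0$ at $q$. This is a contradiction.
\end{proof}

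\section{Concluding argument using a Young integral}

\subsection{Moving one spin}
For $j=1,2$, let $\Omega_j^\delta$ be regular approximations of smooth domains $\Omega_j$, and let faces $b_j^\delta$ tend to $b_j\in\Omega_j$. Put
\[
R(u):=\frac{E_{\Omega_1^\delta}(u,b_1^\delta)}{E_{\Omega_2^\delta}(u,b_2^\delta)},\qquad \cR(a):=\frac{\cor a{b_1}_{\Omega_1}}{\cor a{b_2}_{\Omega_2}} .
\]

\begin{prop}\label{prop:move}
Each point of $(\Omega_1\cap\Omega_2)\setminus\{b_1,b_2\}$ is the centre of a disc $B$ in which the following hold, for faces of arbitrary types.
\begin{enumerate}
\item[(i)] If $u,u'$ are adjacent faces, then $R(u')/R(u)=1+O(\delta^{3/4})$.
\item[(ii)] If $u\to a$ and $u'\to a'$, then $R(u')/R(u)\to\cR(a')/\cR(a)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a circle $\gamma$ around the given point whose closed disc lies in $(\Omega_1\cap\Omega_2)\setminus\{b_1,b_2\}$. We also write $\gamma$ for a lattice approximation of bounded length. Fix black vertices $q^\delta\to q\in\Omega_1$ outside this disc. Let $B$ be a much smaller concentric disc. For a black $v$ and a white $u$ in $2B$, define
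\[
P_j(v,u):=\Big|\oint_\gamma X^{j}_{v,b_j^\delta}\,X^{1}_{q^\delta,u}\Big|,\qquad \Pi(v,u):=\frac{P_1(v,u)}{P_2(v,u)},
\]
where the superscript indicates the domain. Both factors change sign along $\gamma$, so their product is single-valued there. The ratio $\Pi(v,u')/\Pi(v,u)$ does not depend on the normalisation of any of the four observables in it.

\textbf{Step 1: the limit of $\Pi$.} Let $v\to a$ and $u'\to a'$. By Proposition~\ref{prop:conv} and the signs of the residues in \eqref{eq:f}, the subsequential limits of the two factors in $P_j(v,u')$ are non-zero real multiples of
\[
i(z-a)^{-1/2}g_j(z)\qquad\text{and}\qquad(z-a')^{-1/2}g(z).
\]
Here $g_j$ and $g$ are holomorphic inside $\gamma$, with $g_j(a)=g(a')=1$ and $g_j'(a)=2\cA_j$, where $\cA_j:=\cA_{\Omega_j}(a,b_j)$. With $m:=(a+a')/2$, we have $((z-a)(z-a'))^{-1/2}=(z-m)^{-1}+O(|a'-a|^2)$ on $\gamma$. So, up to those real factors, $P_j(v,u')$ tends to $\pi$ times
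\begin{multline*}
\Re[g_j(m)g(m)]+O(|a'-a|^2)\\
=1+\Re\big[(\cA_j-\tfrac12g'(a'))(a'-a)\big]+O(|a'-a|^2).
\end{multline*}
If $B$ is small, compactness shows that $P_j\asymp1$ uniformly on $2B$ for small $\delta$. If also $u\to a$, then \eqref{eq:A} gives
\begin{equation}\label{eq:lim}
\lim_{\delta\to0}\log\frac{\Pi(v,u')}{\Pi(v,u)}=\log\frac{\cR(a')}{\cR(a)}+O(|a'-a|^2).
\end{equation}

\textbf{Step 2: one lattice step.} If $c=(uv)$ is a corner, Lemma~\ref{lem:Cauchy} shows that $\Pi(v,u)=|X^1_{v,b_1^\delta}(c)/X^2_{v,b_2^\delta}(c)|$. This equals $R(u)$ times a factor depending only on $v$. Hence
\begin{equation}\label{eq:step}
\frac{R(u')}{R(u)}=\frac{\Pi(v,u')}{\Pi(v,u)}\qquad\text{whenever $u$ and $u'$ are both incident to $v$.}
\end{equation}
Apply Proposition~\ref{prop:Holder} to $X^1_{q^\delta,u}$ and $X^1_{q^\delta,u'}$. It gives $|\alpha|P_j(v,u)=|\alpha'|P_j(v,u')+O(\delta^{3/4})$, with the same $\alpha,\alpha'$ for both $j$. Since $P_j\asymp1$, this proves (i).

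\textbf{Step 3: a second-order estimate.} For $v,v',u,u'\in2B$, consider the $2\times2$ matrix of signed contour integrals with rows $v,v'$ and columns $u,u'$. Use Proposition~\ref{prop:Holder} for one row operation and one column operation. These preserve the determinant up to sign, and the new entries are
\[
\begin{pmatrix}O(1)&O(|u-u'|^{3/4})\\ O(|v-v'|^{3/4})&O(|v-v'|^{3/4}|u-u'|^{3/4})\end{pmatrix}.
\]
The determinant is therefore $O(|v-v'|^{3/4}|u-u'|^{3/4})$. As $P_j\asymp1$ for both $j$,
\begin{equation}\label{eq:second}
\Big|\log\frac{\Pi(v,u)\,\Pi(v',u')}{\Pi(v,u')\,\Pi(v',u)}\Big|\le C|v-v'|^{3/4}|u-u'|^{3/4}.
\end{equation}

\textbf{Step 4: summation.} Join $u$ to $u'$ in $2B$ by adjacent faces $u=u_0,\dots,u_n=u'$, with $n\delta\le C|u'-u|$. Let $v_i$ be a black vertex incident to $u_i$ and $u_{i+1}$. For $i<k$, put
\[
\Theta(i,k):=\log\frac{R(u_k)}{R(u_i)}-\log\frac{\Pi(v_i,u_k)}{\Pi(v_i,u_i)} .
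\]
By \eqref{eq:step}, $\Theta(i,i+1)=0$. For $i<l<k$, \eqref{eq:second} gives
\[
|\Theta(i,k)-\Theta(i,l)-\Theta(l,k)|=\Big|\log\frac{\Pi(v_i,u_l)\,\Pi(v_l,u_k)}{\Pi(v_i,u_k)\,\Pi(v_l,u_l)}\Big|\le C((k-i)\delta)^{3/2}.
\]
Choose $l$ in the middle third of $[i,k]$ and argue by induction on $k-i$. Since $(1/3)^{3/2}+(2/3)^{3/2}<3/4$, we obtain $|\Theta(0,n)|\le4C(n\delta)^{3/2}$. Together with \eqref{eq:lim}, this yields
\[
\limsup_{\delta\to0}\Big|\log\frac{R(u')}{R(u)}-\log\frac{\cR(a')}{\cR(a)}\Big|\le C'|a'-a|^{3/2}.
\]
Finally, cut $[a,a']$ into $k$ equal pieces and apply this bound to each. The total error is $O(k^{-1/2})$, and letting $k\to\infty$ proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}
Write $\simeq$ when the ratio of two quantities tends to $1$. All faces below run along arbitrary sequences converging to interior points. By compactness, this also gives the uniformity claimed in the theorem.

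\textbf{Step 1: factorisation.} Let $\Omega^\delta$ be a regular approximation of a smooth domain, and set $T(u,u'):=E_{\Omega^\delta}(u,u')/\cor u{u'}_\Omega$. Apply Proposition~\ref{prop:move}(ii) with $\Omega_1=\Omega_2=\Omega$, along a chain of discs. We get
\begin{equation}\label{eq:cross}
T(x,y)\,T(x',y')\simeq T(x,y')\,T(x',y)
\end{equation}
whenever the limits of $x,x'$ differ from those of $y,y'$. For three faces with distinct limits, define
\[
\nu_\Omega(u;x,y):=\Big(\frac{T(u,x)\,T(u,y)}{T(x,y)}\Big)^{1/2}.
\]
By \eqref{eq:cross}, changing $x$ or $y$ does not affect this quantity up to $\simeq$, so we denote it by $\nu_\Omega(u)$. The identity $T(u,u')=\nu_\Omega(u;u',y)\,\nu_\Omega(u';u,y)$ gives $T(u,u')\simeq\nu_\Omega(u)\nu_\Omega(u')$.

\textbf{Step 2: the factor depends only on the type.} Fix a regular approximation $\D^\delta$ of the unit disc. Let $u_0$ be a face of type $\ff$ nearest to $0$, and set $\nu_\ff(\delta):=\nu_\D(u_0)$, with $x,y$ the faces nearest to $\pm1/2$. Let $u\to a\in\Omega$ have type $\ff$, and let $\tau$ be the translation by a period that sends $u$ to $u_0$. Choose $x\to a+\eta$ and $y\to a+i\eta$, and compare $\nu_\Omega(u;x,y)$ with $\nu_\D(u_0;\tau x,\tau y)$.

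Lemma~\ref{lem:mix}, used in both directions for $\Omega^\delta$ and $\tau^{-1}\D^\delta$, shows that corresponding discrete correlations agree up to a factor $1+O(\eta^c)$. The continuous ones agree up to a factor tending to $1$ as $\eta\to0$. By Step 1 we may take $\eta$ arbitrarily small, so $\nu_\Omega(u)\simeq\nu_\ff(\delta)$. Thus
\begin{equation}\label{eq:almost}
E_{\Omega^\delta}(a^\delta,b^\delta)\simeq\nu_\ff(\delta)\,\nu_{\ff'}(\delta)\,\cor ab_\Omega .
\end{equation}

\textbf{Step 3: arbitrary approximations.} Let $\Omega^\delta$ approximate a Jordan domain $\Omega$, and take smooth simply connected domains $\Omega_-\Subset\Omega\Subset\Omega_+$. For small $\delta$, the set $\Omega^\delta$ lies between regular approximations of $\Omega_-$ and $\Omega_+$. By Griffiths' inequality, $E_{\Omega^\delta}$ lies between their correlations. Letting $\Omega_\pm\to\Omega$, Carath\'eodory's kernel theorem gives $\cor ab_{\Omega_\pm}\to\cor ab_\Omega$. So \eqref{eq:almost} holds in general.

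\textbf{Step 4: the exponent.} If $\lambda=\lambda(\delta)\to\lambda_0\in[1,2]$, then $\lambda\D^\delta\subset\cS^{\lambda\delta}$ approximates $\lambda_0\D$. It is the same graph as $\D^\delta$, while $\cor{\lambda_0a}{\lambda_0b}_{\lambda_0\D}=\lambda_0^{-1/4}\cor ab_\D$. Comparing the two instances of \eqref{eq:almost} gives
\begin{equation}\label{eq:scale}
\nu_\ff(\lambda\delta)\simeq\lambda^{1/8}\nu_\ff(\delta)\qquad\text{uniformly in }\lambda\in[1,2].
\end{equation}
Iterating over dyadic scales, we find $\nu_\ff(\delta)=\delta^{1/8+o(1)}$.

\textbf{Step 5: the constants.} Fix adjacent faces $u,u'$ of $\cS$, of types $\ff,\ff'$. Let $\delta_n:=2^{-n}$ and $D_n:=\delta_n^{-1}\D^{\delta_n}\subset\cS$. Let $b_n$ be a face nearest to $2^{n-1}$, and put
\[
t_n:=E_{D_n}(u',b_n)/E_{D_n}(u,b_n).
\]
On $\cS^{\delta_n}$, the sets $\delta_nD_n$ and $\delta_nD_{n+1}$ are regular approximations of $\D$ and $2\D$. Proposition~\ref{prop:move}(i) at the origin gives $t_{n+1}/t_n=1+O(2^{-3n/4})$. So $t_n$ has a finite positive limit. By \eqref{eq:almost}, $t_n\simeq\nu_{\ff'}(\delta_n)/\nu_\ff(\delta_n)$. By \eqref{eq:scale}, $\nu_{\ff'}(\delta)/\nu_\ff(\delta)$ has the same limit as $\delta\to0$. Since $G^\circ$ is connected, this ratio has a finite positive limit for every pair of types.

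Fix one type $\ff_0$, and set $\rho:=\nu_{\ff_0}$ and $C_\ff:=\lim_{\delta\to0}\nu_\ff(\delta)/\rho(\delta)$. Then \eqref{eq:almost} is the first assertion of Theorem~\ref{thm:main}, and the second follows by taking ratios.\qed

\begin{thebibliography}{99}
\bibitem{AL} M.~Avellaneda and F.-H.~Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987).
\bibitem{BS} G.~Barles and P.~E.~Souganidis, \emph{Convergence of approximation schemes for fully nonlinear second order equations}, Asymptotic Anal. 4 (1991).
\bibitem{CF} F.~Camia and Y.~Feng, \emph{Conformal covariance of connection probabilities in the 2D critical FK-Ising model}, arXiv:2411.01467.
\bibitem{Che} D.~Chelkak, \emph{Ising model and s-embeddings of planar graphs}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024); arXiv:2006.14559.
\bibitem{CCK} D.~Chelkak, D.~Cimasoni and A.~Kassel, \emph{Revisiting the combinatorics of the 2D Ising model}, Ann. Inst. Henri Poincar\'e D 4 (2017).
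\bibitem{CHI} D.~Chelkak, C.~Hongler and K.~Izyurov, \emph{Conformal invariance of spin correlations in the planar Ising model}, Ann. of Math. 181 (2015).
\bibitem{CIM} D.~Chelkak, K.~Izyurov and R.~Mahfouf, \emph{Universality of spin correlations in the Ising model on isoradial graphs}, Ann. Probab. 51 (2023); arXiv:2104.12858.
\bibitem{CLR} D.~Chelkak, B.~Laslier and M.~Russkikh, \emph{Dimer model and holomorphic functions on t-embeddings of planar graphs}, Proc. Lond. Math. Soc. 126 (2023).
\bibitem{ChSmi} D.~Chelkak and S.~Smirnov, \emph{Universality in the 2D Ising model and conformal invariance of fermionic observables}, Invent. Math. 189 (2012).
\bibitem{CW} D.~Chelkak and Y.~Wei, \emph{Strong RSW estimates for the FK-Ising model on s-embeddings}, arXiv:2610.11990.
\bibitem{CD} D.~Cimasoni and H.~Duminil-Copin, \emph{The critical temperature for the Ising model on planar doubly periodic graphs}, Electron. J. Probab. 18 (2013).
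\bibitem{DMT} H.~Duminil-Copin, I.~Manolescu and V.~Tassion, \emph{Planar random-cluster model: fractal properties of the critical phase}, Probab. Theory Related Fields 181 (2021).
\bibitem{Gri} G.~Grimmett, \emph{The random-cluster model}, Springer, 2006.
\bibitem{Gub} M.~Gubinelli, \emph{Controlling rough paths}, J. Funct. Anal. 216 (2004).
\bibitem{KS} A.~Kemppainen and S.~Smirnov, \emph{Conformal invariance in random cluster models. II. Full scaling limit as a branching SLE}, arXiv:1609.08527.
\bibitem{Li} Z.~Li, \emph{Critical temperature of periodic Ising models}, Comm. Math. Phys. 315 (2012).
\bibitem{Mah} R.~Mahfouf, \emph{Universality of Ising spin correlations on critical doubly-periodic graphs}, arXiv:2510.25019.
\bibitem{MahPhD} R.~Mahfouf, PhD thesis, \'Ecole Normale Sup\'erieure, Paris.
\bibitem{Smi} S.~Smirnov, \emph{Conformal invariance in random cluster models. I. Holomorphic fermions in the Ising model}, Ann. of Math. 172 (2010).
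\bibitem{You} L.~C.~Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936).
\end{thebibliography}

\end{document}
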